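\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Bim}{{\sf Bim}}
\newcommand{\Bai}{{\sf Bim}_{\rm ai}}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
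\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title{Classification of finite depth objects over McDuff factors via anchored planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Popa, a finite depth bimodule over a McDuff factor is determined by its planar algebra, provided that it is approximately inner and centrally free.
Henriques, Penneys and Tener classified the finite depth objects in the commutant of a unitary fusion category acting on a hyperfinite factor, where the invariant is instead an anchored planar algebra.

We show that anchored planar algebras are exactly what is needed to remove central freeness from Popa's theorem.
For every McDuff $\rm II_1$ factor $M$, the approximately inner finite depth bimodules are classified by connected finite depth unitary anchored planar algebras in $\tilde\chi(M)$, the braided category which extends Connes' invariant $\chi(M)$.
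We deduce the same classification in the commutant of any countably generated category of bimodules over any $\rm II_1$ factor, as long as this commutant has the McDuff property.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a $\rm II_1$ factor with separable predual, and let $X\in\Bim(M)$ be a dualizable bimodule with a symmetric unitary self-duality $X\cong\overline X$.
We call $X$ a \emph{finite depth object} if the tensor category it generates has finitely many simple objects.
Over the hyperfinite factor $R$, conjugacy classes of finite depth objects correspond to isomorphism classes of connected finite depth unitary planar algebras (\cite{Pop90}; see \cite[\S3.2]{HP23}).

Over other factors the problem is governed by two properties, due to Connes for automorphisms and to Popa for bimodules.
A bimodule is \emph{approximately inner} if it has bases which asymptotically commute with $M$.
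It is \emph{centrally trivial} if its vectors asymptotically commute with all central sequences of $M$.
Suppose that $M$ is McDuff, that is, $M\cong M\otimes R$.
The planar algebra then remains a complete invariant for those approximately inner $X$ which are \emph{centrally free}, meaning that $L^2M$ is the only simple centrally trivial summand of a power of $X$ \cite{Pop95,Tom21}.

Central freeness is a real restriction.
The bimodules which are both approximately inner and centrally trivial form a tensor category $\tchi(M)$ \cite{Pop94}, which extends Connes' group $\chi(M)$ \cite{Con75b}.
Chen, Jones and Penneys showed that $\tchi(M)$ is braided, and that the Drinfeld center of any unitary fusion category occurs in this way \cite{CJP24}; see also \cite{Che26}.
Our main theorem drops central freeness, with no assumption on $\tchi(M)$.

\begin{thmalpha}\label{thm:A}
Let $M$ be a McDuff $\rm II_1$ factor with separable predual. There is a bijection
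\[
\left\{\parbox{4.9cm}{\centering\rm Approximately inner finite depth objects of $\Bim(M)$}\right\}\Big/\text{\rm conj.}
\;\longleftrightarrow\;
\left\{\parbox{6.3cm}{\centering\rm Connected finite depth unitary anchored planar algebras in $\tchi(M)$}\right\}\Big/\text{\rm iso.}
\]
The $n$-th box object attached to $X$ is the centrally trivial part of $X^{\boxtimes n}$.
Conjugacy is by approximately inner automorphisms or, equivalently, by approximately inner invertible bimodules.
\end{thmalpha}

Anchored planar algebras are planar algebras whose box spaces are objects of a braided category.
They were introduced by Henriques, Penneys and Tener \cite{HPT23a,HPT24}, who proved in \cite{HPT23b} that they classify the finite depth objects in the commutant $\cC'$ of a unitary fusion category $\cC\subset\Bim(R)$.
They conjectured a similar result for hyperfinite bicommutant categories with finite Drinfeld center \cite[Conj.~1.1]{HPT23b}.
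Theorem~\ref{thm:A} yields such a classification in commutant categories, with no hyperfiniteness and no condition on the center.
The terms below are defined in \S\ref{sec:commutants}.

\begin{thmalpha}\label{thm:B}
Let $\cD$ be a countably generated bi-involutive tensor category represented on a $\rm II_1$ factor with separable predual, and suppose that its commutant $\cD'$ is McDuff.
Then the approximately inner finite depth objects of $\cD'$, up to conjugation by approximately inner invertible objects, correspond bijectively to isomorphism classes of connected finite depth unitary anchored planar algebras in the braided category $\tchi(\cD')$.
\end{thmalpha}

For a fusion category $\cC\subset\Bim(R)$, every dualizable object of $\cC'$ is approximately inner and $\tchi(\cC')=Z(\cC)^{\rm rev}$ (Example~\ref{ex:HPT}).
So Theorem~\ref{thm:B} contains the type $\rm II_1$ case of the main theorem of \cite{HPT23b}.
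We do not prove the conjecture in the form stated there: we make no claim about when $\tchi(\cD')$ is the Drinfeld center, and we do not treat factors of type $\rm III$.

For group actions, the closest earlier results are the classifications by characteristic invariants \cite{Con75a,Jon80,Ocn85}, and in particular those of approximately inner actions on subfactors \cite{Kaw97,Mas05}.
Our proofs use Connes' central sequence methods and his $2\times2$ matrix trick, the Longo--Rehren construction \cite{LR95}, and intertwining arguments in the style of Elliott and Evans--Kishimoto \cite{Ror02,EK97}.
They do not use the classification theorems of Popa and Tomatsu.
The key step is Proposition~\ref{prop:irreducible}.
It says that the invariant central sequences form an irreducible subalgebra of all central sequences, even when part of the action is centrally trivial.
Both existence and uniqueness are derived from it.

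\section{Background}

All $\rm II_1$ factors other than ultraproducts have separable predual, $\tau$ is the trace, and $R$ is the hyperfinite $\rm II_1$ factor.
We suppress associators and tensorators.

\subsection{Bimodules and central sequences}

We identify a dualizable $M$-$M$-bimodule $X$ with its space of bounded vectors.
This space has a right $M$-valued inner product $\ip\xi\eta$, and norms $\|\xi\|=\|\ip\xi\xi\|^{1/2}$ and $\|\xi\|_2=\tau(\ip\xi\xi)^{1/2}$.
A \emph{basis} is a finite family $(\xi_i)$ with $\xi=\sum_i\xi_i\ip{\xi_i}{\xi}$ for all $\xi$, and $\dim X=\sum_i\tau(\ip{\xi_i}{\xi_i})$.
A \emph{left basis} of $X$ is the conjugate of a basis of $\overline X$.
For $\xi\in X$, we write $\ell(\xi)^*:X\boxtimes Y\to Y$ for the map $\xi'\boxtimes\eta\mapsto\ip{\xi}{\xi'}\eta$.

Fix a free ultrafilter $\omega$ on $\mathbb N$.
The ultrapower $X^\omega$ consists of the $\|\cdot\|$-bounded sequences modulo the $\|\cdot\|_2$-null ones.
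It is a bimodule over $M^\omega$, and $X\mapsto X^\omega$ is a tensor functor.
We put
\[
X_\omega:=\{\xi\in X^\omega: a\xi=\xi a\text{ for all }a\in M\}.
\]
In particular $M_\omega=M'\cap M^\omega$.
The factor $M$ is McDuff if and only if $M_\omega$ is noncommutative, and then $M_\omega$ is of type $\rm II_1$ \cite{McD70,Con75a}.

We will use the usual \emph{diagonal argument}.
Consider a countable system of $\|\cdot\|_2$-inequalities in finitely many unitary unknowns of an ultraproduct.
If each finite subsystem can be solved up to an arbitrarily small error, then the whole system has an exact solution.

\begin{defn}
A \emph{central basis} of $X$ is a basis of $X^\omega$ contained in $X_\omega$.
We call $X$ \emph{approximately inner} if $X$ and $\overline X$ have central bases, and \emph{centrally trivial} if $x\xi=\xi x$ for all $x\in M_\omega$ and $\xi\in X$.
\end{defn}

Both classes are closed under sums, summands, tensor products and conjugates.
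We write $\Bai(M)$ for the category of approximately inner bimodules, and $\tchi(M)\subset\Bai(M)$ for the full subcategory of centrally trivial ones.

\begin{lem}\label{lem:basis}
Let $X$ be approximately inner.
\begin{enumerate}[label=(\arabic*)]
\item For every separable subset $S\subset M^\omega$, some central basis of $X$ commutes with $S$.
\item If $\xi_1,\dots,\xi_n$ is a central basis, then $q=(\ip{\xi_i}{\xi_j})$ is a projection in $M_n(M_\omega)$, and the center-valued trace of $\sum_iq_{ii}$ in $M_\omega$ is the scalar $\dim X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Represent a central basis by sequences.
Given a finite subset of $M$, some term of these sequences almost commutes with it and is almost a basis, in the sense that $\sum_i|\xi_i\rangle\langle\xi_i|$ is $\|\cdot\|_2$-close to $1$.
Apply this, with error $1/m$, to the $m$-th coordinates of the first $m$ elements of a dense sequence in $S\cup M$.
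The resulting sequences represent the desired basis.

(2) Let $p$ be a central projection of $M_\omega$.
The Gram matrices of two central bases $(\xi_i)$, $(\xi'_j)$ are equivalent over $M_\omega$ via $(\ip{\xi_i}{\xi'_j})$, so $\sum_i\tau(q_{ii}p)$ does not depend on the central basis.
For a basis commuting with $p$ it equals $\sum_i\tau(\ip{\xi_i}{p\xi_i})$.
This is $\tau(p)\dim X$, because $a\mapsto\sum_i\tau(\ip{\xi_i}{a\xi_i})$ is a trace on the factor $M^\omega$.
\end{proof}

The next lemma is the bimodule form of an observation of Connes \cite[\S2.1]{Con75a}.

\begin{lem}\label{lem:free}
Suppose that $X$ has no nonzero centrally trivial summand.
Given $\xi_1,\dots,\xi_r\in X$ and $\varepsilon>0$, there are finitely many unitaries $u_k\in M_\omega$ and weights $\lambda_k\ge0$ with $\sum\lambda_k=1$ such that
$\|\sum_k\lambda_ku_k\xi_ju_k^*\|_2<\varepsilon$ for all $j$.
\end{lem}
\begin{proof}
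Replacing $X$ by $X^{\oplus r}$, we may assume $r=1$.
The vector of least norm in the closed convex hull of $\{u\xi_1u^*\}$ lies in $X^\omega$ and commutes with $M_\omega$.
It therefore suffices to show that a simple bimodule $X$ is centrally trivial as soon as some nonzero $\eta=(\eta_m)\in X^\omega$ commutes with $M_\omega$.

Let $\Pi$ be the orthogonal projection onto the $M_\omega$-central vectors in the completion of $X^\omega$.
Its compression to $X$ is a bimodule map, hence a scalar $t$.
Fix $\delta>0$.
We claim that there is an $m$ with $\|\eta_m\|_2\geq\frac12\|\eta\|_2$ and $\|[u,\eta_m]\|_2\le\delta$ for all unitaries $u\in M_\omega$.
Otherwise, for $\omega$-almost every $m$ we could pick a unitary $w_m\in M$ with $\|[w_m,\eta_m]\|_2>\delta$ which commutes up to $1/m$ with the first $m$ elements of a dense sequence in $M$.
Then $(w_m)\in M_\omega$ would not commute with $\eta$.

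For such an $m$ we have $(1-t)\|\eta_m\|_2^2=\|\eta_m-\Pi\eta_m\|_2^2\le\delta^2$.
As $\delta$ was arbitrary, $t=1$, and so $X$ is centrally trivial.
\end{proof}

\begin{lem}\label{lem:R}
Every dualizable $R$-$R$-bimodule is approximately inner, and $L^2R$ is the only simple centrally trivial one.
\end{lem}
\begin{proof}
This is well known; we recall the argument.
Choose a projection $q\in M_n(R_\omega)$ of trace $\dim X$, and identify $X^\omega$ with $q(R^\omega)^n$ as a right module.
Any two embeddings of $R$ into $qM_n(R^\omega)q$ are unitarily conjugate, so we can arrange that the left action is $a\mapsto qa$.
The columns of $q$ then form a central basis.

Write $R=A_k\otimes R_k$, with $A_k$ an increasing generating sequence of matrix algebras.
Let $X$ be centrally trivial and $0\neq\xi\in X$.
For large $k$ we have $\|u\xi u^*-\xi\|_2\le\frac12\|\xi\|_2$ for all unitaries $u\in R_k$, so $X$ has a nonzero $R_k$-central vector.
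These vectors form a bimodule over the matrix algebra $A_k$, and so one of them is nonzero and $R$-central.
\end{proof}

\begin{prop}[\cite{CJP24}]\label{prop:u}
For $X$ approximately inner and $Y$ centrally trivial, there is a unique unitary bimodule map $u_{X,Y}:X\boxtimes Y\to Y\boxtimes X$ such that
\begin{equation}\label{eq:u}
u_{X,Y}(\xi\boxtimes y)=y\boxtimes\xi\qquad\text{for all }\xi\in X_\omega,\ y\in Y.
\end{equation}
It is natural and monoidal in each variable.
\end{prop}

We give $\tchi(M)$ the braiding $u_{w,v}^{-1}:v\boxtimes w\to w\boxtimes v$.

\subsection{Module fusion categories and anchored planar algebras}

Fusion subcategories are always full and replete.
For a unitary fusion category $\cC$, we write $d_c$ for the dimension of $c$ and $D_\cC=\sum_{c\in\Irr(\cC)}d_c^2$.

\begin{defn}
Let $\cV\subset\tchi(M)$ be a fusion subcategory.
A \emph{connected module fusion category} over $\cV$ is a unitary fusion category $\cC$ containing $\cV$ as a fusion subcategory, together with unitaries
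\[
e_{c,v}:c\otimes v\to v\otimes c\qquad(c\in\cC,\ v\in\cV)
\]
which are natural and monoidal in each variable and satisfy $e_{w,v}=u_{w,v}$ for $w\in\cV$.
It is \emph{pointed} if it comes with a symmetrically self-dual object $x$ which, together with $\cV$, generates $\cC$.
\end{defn}

Equivalently, $v\mapsto(v,e_{-,v}^{-1})$ is a braided unitary tensor functor $\cV\to Z(\cC)$ whose composite with the forgetful functor is fully faithful.
An equivalence of connected module fusion categories is a unitary tensor equivalence, along with a unitary monoidal isomorphism between its restriction to $\cV$ and the identity, which is compatible with $e$.

We refer to \cite{HPT23a,HPT24} for the definition of a unitary anchored planar algebra, since we only need the following theorem.

\begin{thm}[\cite{HPT23a,HPT24}]\label{thm:APA}
Isomorphism classes of connected finite depth unitary anchored planar algebras in $\cV$ correspond bijectively to equivalence classes of pointed connected module fusion categories $(\cC,x)$ over $\cV$.
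The box object $\cP[n]$ is the largest subobject of $x^{\otimes n}$ which lies in $\cV$.
\end{thm}

The category $\tchi(M)$ may have infinitely many simple objects.
We say that an anchored planar algebra $\cP$ in $\tchi(M)$ has finite depth if its box objects generate a fusion subcategory $\cV_\cP$, and $\cP$ has finite depth in $\cV_\cP$.
The corresponding module fusion category over $\cV_\cP$ is then generated by $x$ alone.

\section{Fusion category actions and central sequences}\label{sec:tools}

\subsection{Morphisms of actions}

An \emph{action} of a unitary fusion category $\cC$ on a $\rm II_1$ factor $M$ is a unitary tensor functor $\alpha:\cC\to\Bim(M)$.
By the Perron--Frobenius theorem, $\dim\alpha(c)=d_c$.
For a nonzero projection $q\in M_n(M^\omega)$, we write $\alpha^q$ for the action $c\mapsto qM_n(\alpha(c)^\omega)q$ on $qM_n(M^\omega)q$.
When $n=1$ and $q=1$ we write $\alpha^\omega$.

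\begin{defn}
Let $\beta$ and $\alpha$ be actions of $\cC$ on $M$ and $P$, respectively.
A \emph{morphism} $f:\beta\to\alpha$ is a family of linear maps $f:\beta(c)\to\alpha(c)$, natural in $c$, which is a unital $*$-homomorphism $M\to P$ for $c=1$, and which satisfies
\[
f(\xi\boxtimes\eta)=f(\xi)\boxtimes f(\eta),\qquad \ip{f(\xi)}{f(\xi')}=f(\ip{\xi}{\xi'}).
\]
An \emph{intertwiner} is an $M$-$P$-bimodule $K$ with unitaries $\sigma_c:\beta(c)\boxtimes K\to K\boxtimes\alpha(c)$ which are natural and monoidal in $c$.
\end{defn}

Morphisms preserve both norms.
They send bases to bases, since $\beta(c)$ and $\alpha(c)$ have the same dimension.
Hence a morphism which is onto on the algebras is an isomorphism.
Moreover, any morphism $f$ makes $P$ into an intertwiner, with $\sigma_c(\xi\boxtimes a)=f(\xi)a$.
Every unitary $u\in P$ gives an automorphism $\Ad u:\xi\mapsto u\xi u^*$ of $\alpha$.

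We need two standard facts from the graphical calculus of fusion categories; see \cite[\S3]{Mug03} and \cite[\S4]{HP17}.
They are usually stated for half-braidings, that is, for $\alpha=\beta$, and the computations are the same for intertwiners.
Below, $\ev_c:\beta(\bar c)\boxtimes\beta(c)\to M$ is the image of a standard evaluation morphism.

\begin{lem}\label{lem:standard}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $P=M$, then $\bigoplus_{c\in\Irr(\cC)}K_c$ with $K_c=\beta(c)\boxtimes\alpha(\bar c)$ is an intertwiner. For simple $c$, the unitary $\sigma_c$ maps $\beta(c)\boxtimes K_1$ into $K_c\boxtimes\alpha(c)$.
\item Let $\sigma,\sigma'$ be two intertwiner structures on $K$, and let $x\in\End(K)$. Then
\[
E(x):=\sum_{c\in\Irr(\cC)}\frac{d_c}{D_\cC}\,(\ev_c\boxtimes1)\big(1\boxtimes\sigma_c'^{\,*}(x\boxtimes1)\sigma_c\big)(\ev_c^*\boxtimes1)
\]
satisfies $(E(x)\boxtimes1)\sigma_c=\sigma'_c(1\boxtimes E(x))$ for all $c$.
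\end{enumerate}
\end{lem}

For a morphism $f:\beta\to\alpha$, put
\[
\cA_f:=f(M)'\cap P,\qquad \cF_f:=\{x\in P: xf(\xi)=f(\xi)x\text{ for all }c\in\cC,\ \xi\in\beta(c)\}.
\]
Then $\cF_f$ is the endomorphism algebra of the intertwiner $P$, so it is a von Neumann subalgebra of $\cA_f$.

\begin{cor}\label{cor:E}
There are finitely many vectors $b_{c,i}\in\beta(c)$, for $c\in\Irr(\cC)$, with $\sum_i\ip{b_{c,i}}{b_{c,i}}=d_c^2/D_\cC$, such that
\[
E(x)=\sum_{c,i}\ip{f(b_{c,i})}{xf(b_{c,i})}\in\cF_f\qquad\text{for all }x\in\cA_f.
\]
For $c=1$ there is a single vector, the scalar $D_\cC^{-1/2}$.
\end{cor}
\begin{proof}
Write $\ev_c^*(1)=\sum_ia_i\boxtimes b_i$, where $(a_i)$ is a basis of $\beta(\bar c)$ and $b_i=\ell(a_i)^*\ev_c^*(1)$.
Then $b_i=\sum_k\ip{a_i}{a_k}b_k$ and $\sum_i\ip{b_i}{b_i}=d_c$.
Apply Lemma~\ref{lem:standard}(2) to $K=P$ with $\sigma'=\sigma$.
The term indexed by $c$ equals $(d_c/D_\cC)\sum_i\ip{f(b_i)}{xf(b_i)}$, so we take $b_{c,i}=(d_c/D_\cC)^{1/2}b_i$.
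\end{proof}

\subsection{Irreducibility of the invariant central sequences}

In the next proposition, $P=qM_n(N^\omega)q$ and $Z=qM_n(Y^\omega)q$, where $N$ is a $\rm II_1$ factor, $Y$ is a dualizable $N$-$N$-bimodule and $q$ is a nonzero projection.

\begin{prop}\label{prop:irreducible}
Let $M\subset P$ be a unital embedding of a $\rm II_1$ factor with separable predual, and let $\cF$ be a von Neumann subalgebra of $\cA:=M'\cap P$.
Let $X$ be a dualizable $M$-$M$-bimodule with no nonzero centrally trivial summand, and let $f:X\to Z$ be a $\|\cdot\|_2$-isometric $M$-$M$-bimodule map.
Suppose that there are $t>0$ and $b_1,\dots,b_r\in X$ such that
\[
E(x):=tx+\sum_j\ip{f(b_j)}{xf(b_j)}\in\cF\qquad\text{for all }x\in\cA.
\]
Then $\cF'\cap\cA$ is the center of $\cA$. Consequently:
\begin{enumerate}[label=(\arabic*)]
\item projections of $\cF$ which are equivalent in $\cA$ are equivalent in $\cF$;
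\item if $\cA$ is of type $\rm II_1$, then so is $\cF$, and for each $s\in[0,1]$ some projection of $\cF$ has center-valued trace $s$ in $\cA$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $y\in\cF'\cap\cA$ and $\varepsilon>0$, and take $u_k\in M_\omega$ and $\lambda_k$ as in Lemma~\ref{lem:free} for the vectors $b_j$.
We claim that there are unitaries $w_k\in P$ which commute with $M$ and with $y$, and which satisfy
\[
\Big\|\sum_k\lambda_kw_kf(b_j)w_k^*\Big\|_2\le\varepsilon\qquad\text{for all }j.
\]
Indeed, represent the $u_k$ by sequences of unitaries $u_{k,m}\in M\subset P$.
These commute with $y$, because $y\in M'$.
For $\omega$-almost every $m$ they satisfy the displayed inequalities, and they commute as well as we like with a given finite subset of $M$.
The claim follows by the diagonal argument.

Now let $x\in\cA$.
Since $xw_k\in\cA$, the element
\[
\sum_k\lambda_kE(xw_k)w_k^*=tx+\sum_j\Big\langle f(b_j)\,\Big|\,x\sum_k\lambda_kw_kf(b_j)w_k^*\Big\rangle
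\]
commutes with $y$.
It is within $\varepsilon\|x\|\sum_j\|f(b_j)\|$ of $tx$ in $\|\cdot\|_2$.
Hence $x$ commutes with $y$, which proves the first assertion.

In particular the center of $\cF$ lies in the center of $\cA$.
The center-valued trace of an element of $\cF$ lies in the closed convex hull of its unitary conjugates in $\cF$.
So the center-valued trace of $\cF$ is the restriction of that of $\cA$, and (1) follows.

Let $p\in\cF$ be a projection with $p\cF p$ abelian.
Then $p\cF p\subset(p\cF p)'\cap p\cA p=Z(\cA)p$.
Thus $p\cA p$ commutes with $p\cF p$, which gives $p\cA p=Z(\cA)p$.
So $\cF$ is of type $\rm II_1$ whenever $\cA$ is, and (2) follows.
\end{proof}

The same averaging gives a Galois correspondence over $R$.
For a fusion subcategory $\cV\subset\Bim(R)$, let $R_\omega^\cV$ be the algebra of those $x\in R_\omega$ which commute with all vectors of all objects of $\cV$.

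\begin{lem}\label{lem:Galois}
If the vectors of a simple dualizable bimodule $Y$ commute with $R_\omega^\cV$, then $Y\in\cV$.
\end{lem}
\begin{proof}
Apply Corollary~\ref{cor:E} to the inclusion of $\cV$ into its ultrapower, and number the resulting vectors as $b_j$.
For $\eta\in Y$ and a unitary $u\in R_\omega$, we have $E(u)\eta u^*=\eta E(u)u^*$.
Written out, this says
\[
\sum_j\ell(b_j)^*\big(u(b_j\boxtimes\eta)u^*\big)=\sum_j\eta\,\ip{b_j}{ub_ju^*}.
\]
Suppose $Y\notin\cV$. Then no $v\boxtimes Y$ with $v\in\cV$ contains $L^2R$.
By Lemmas~\ref{lem:free} and~\ref{lem:R}, a convex combination over $u$ makes every term arbitrarily small, except for the term $\eta/D_\cV$ on the right.
Hence $\eta=0$ for all $\eta\in Y$, a contradiction.
\end{proof}

\subsection{Absorption of extensions}

Here is the one-sided intertwining argument \cite[\S2.3]{Ror02}, in the form we need.

\begin{lem}\label{lem:onesided}
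Let $N\subset N_1$ be $\rm II_1$ factors with actions $\beta$ and $\alpha$ of $\cC$, and let $f:\beta\to\alpha$ be a morphism extending the inclusion.
Suppose that for every finite $G\subset N_1$ and $\varepsilon>0$ there is a unitary $w\in N_1^\omega$ which commutes with the image of $f$, and such that $w^*Gw$ lies within $\varepsilon$ of $N^\omega$ in $\|\cdot\|_2$.
Then $\beta\cong\alpha$.
\end{lem}
\begin{proof}
Let $(x_i)$ be dense in the unit ball of $N_1$, and let $(\xi_i)$ be dense in $\bigoplus_{c\in\Irr(\cC)}\beta(c)$.
We choose unitaries $w_k\in N_1$ and contractions $y_{i,k}\in N$ inductively, writing $W_k=w_1\cdots w_k$.
We require that $\|W_k^*x_iW_k-y_{i,k}\|_2<2^{-k}$ for $i\le k$, and that $w_k$ commutes up to $2^{-k}$ with $f(\xi_1),\dots,f(\xi_k)$ and with all $y_{i,l}$ for $l<k$.
The hypothesis, applied to the elements $W_{k-1}^*x_iW_{k-1}$, makes this possible.

Then $\Ad W_k\circ f$ converges pointwise to a morphism $\theta$, and $\|\theta(y_{i,k})-x_i\|_2\le2^{1-k}$.
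So $\theta(N)=N_1$, and $\theta$ is an isomorphism.
\end{proof}

\begin{cor}\label{cor:McDuff}
Let $M$ be McDuff and let $\cV\subset\tchi(M)$ be a fusion subcategory.
The action of $\cV$ on $M$ is isomorphic to the action $v\mapsto v\otimes L^2R$ on $M\otimes R$.
\end{cor}
\begin{proof}
Let $A\subset R$ be a unital matrix subalgebra with matrix units $a_{ij}$, and choose unital matrix units $a'_{ij}$ of the same size in $M_\omega$.
The unitary $w=\sum a'_{ij}\otimes a_{ji}$ commutes with $y\otimes1$ for every vector $y$ of an object of $\cV$, by central triviality.
Moreover $w^*(M\otimes A)w\subset M^\omega$.
Now apply Lemma~\ref{lem:onesided}.
\end{proof}

Certain finite index extensions can be absorbed in the same way.
The next proposition puts a condition on $N_1\ominus N$ only, and none on its tensor powers.

\begin{prop}\label{prop:absorb}
Let $N$ be McDuff and let $N\subset N_1$ be an irreducible inclusion of finite index.
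Suppose that the $N$-$N$-bimodule $N_1\ominus N$ is approximately inner and has no nonzero centrally trivial summand.
Then there is a unitary $w\in N'\cap N_1^\omega$ with $w^*N_1w\subset N^\omega$.
\end{prop}
\begin{proof}
Let $N\subset N_1\subset N_2\subset N_3$ be the Jones tower, with Jones projections $p_1\in N_2$ and $p_2\in N_3$, and put $\lambda=[N_1:N]^{-1}$.
Let $(m_j)$ be a basis of $N_1\ominus N$.
For $i=2,3$, the map $x\mapsto x+\sum_jm_jxm_j^*$ sends $\cA_i:=N'\cap N_i^\omega$ into $\cF_i:=N_1'\cap N_i^\omega$.
So Proposition~\ref{prop:irreducible} applies to $\cF_i\subset\cA_i$, with $Z=P=N_i^\omega$ and $b_j=m_j^*$.

The algebra $\cA_2$ consists of the $N$-$N^\omega$-endomorphisms of $N_1^\omega$.
A central basis of $N_1$ whose first element is $1$ identifies $\cA_2$ with $qM_n(N_\omega)q$, and $p_1$ with the first diagonal matrix unit.
So $\cA_2$ is of type $\rm II_1$, and $p_1$ has center-valued trace $\lambda$ by Lemma~\ref{lem:basis}(2).
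By Proposition~\ref{prop:irreducible}(2), there are a projection $h\in\cF_2$ and an element $s_1\in\cA_2$ with $s_1^*s_1=p_1$ and $s_1s_1^*=h$.
For $x\in N_1$, define $\varphi(x)\in N^\omega$ by $s_1^*xs_1=\varphi(x)p_1$.
Since $x$ commutes with $h$, we have $xs_1=s_1\varphi(x)$.

The partial isometry $s_0=\lambda^{-1/2}p_1p_2$ commutes with $N^\omega$ and goes from $p_2$ to $p_1$.
Hence the projections $h,p_2\in\cF_3$ are equivalent in $\cA_3$.
By Proposition~\ref{prop:irreducible}(1), there is an $s_2\in\cF_3$ with $s_2^*s_2=h$ and $s_2s_2^*=p_2$.
Then $s_2s_1s_0$ is a unitary of $p_2N_3^\omega p_2=N_1^\omega p_2$, say $s_2s_1s_0=wp_2$.
We get $xw=w\varphi(x)$ for all $x\in N_1$.
As $\varphi$ is the identity on $N$, the unitary $w$ has the required properties.
\end{proof}

\section{Classification of finite depth objects in \texorpdfstring{$\Bai(M)$}{Bim ai(M)}}

Throughout this section, $M$ is a McDuff $\rm II_1$ factor.

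\begin{defn}
Let $\cV\subset\tchi(M)$ be a fusion subcategory, and let $(\cC,e)$ be a connected module fusion category over $\cV$.
A \emph{realization} of $(\cC,e)$ is a fully faithful action $\alpha:\cC\to\Bai(M)$ which restricts to the inclusion on $\cV$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} for simple $c\notin\cV$, the bimodule $\alpha(c)$ is not centrally trivial;
\item\label{R2} $\alpha(e_{c,v})=u_{\alpha(c),v}$ for all $c\in\cC$ and $v\in\cV$.
\end{enumerate}
\end{defn}

We will deduce Theorem~\ref{thm:A} from the following statement.

\begin{thm}\label{thm:main}
Every connected module fusion category over a fusion subcategory of $\tchi(M)$ has a realization.
Any two realizations are related by an isomorphism whose underlying automorphism of $M$ is approximately inner.
\end{thm}

\subsection{From finite depth objects to anchored planar algebras}\label{sec:invariant}

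Let $X\in\Bai(M)$ be a finite depth object, let $\cC_X$ be the fusion category it generates, and put $\cV_X=\cC_X\cap\tchi(M)$.
With $e=u$, the pair $(\cC_X,X)$ is a pointed connected module fusion category over $\cV_X$, and the inclusion $\cC_X\subset\Bai(M)$ is a realization.
Theorem~\ref{thm:APA} gives an anchored planar algebra $\cP_X$.
Its box objects are the centrally trivial parts of the powers of $X$, and they generate $\cV_X$.

Let $U\in\Bai(M)$ be invertible, and let $X'=U\boxtimes X\boxtimes\overline U$ with the induced self-duality.
The unitaries $u_{U,v}$ give a monoidal isomorphism $U\boxtimes v\boxtimes\overline U\cong v$ for $v\in\tchi(M)$.
It is compatible with $e$, because $u$ is monoidal in its first variable.
So $\cV_{X'}=\cV_X$, and conjugation by $U$ is an equivalence $(\cC_X,X)\to(\cC_{X'},X')$.
Therefore $\cP_{X'}\cong\cP_X$.

\subsection{From anchored planar algebras to finite depth objects}

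We now prove the existence part of Theorem~\ref{thm:main}.
We first let $\cC$ act on a Longo--Rehren extension $N_1$ of $M\otimes R$, and then identify $N_1$ with $M$.

Choose a fully faithful action $\rho:\cC\to\Bim(R)$ \cite{HY00}.
Put $N=M\otimes R$, and let $\cE$ be the Deligne product of $\cV$ and $\cC$.
We regard $\cE$ as a fusion subcategory of $\Bai(N)$ via $(v,c)\mapsto v\otimes\rho(c)$.
By Corollary~\ref{cor:McDuff}, the objects $(v,1)$ are centrally trivial.
Checking on central bases shows that $u_{(w,c),(v,1)}=u_{w,v}\otimes1_{\rho(c)}$.

Let $T:\cE\to\cC$ be the unitary tensor functor $(v,c)\mapsto v\otimes c$, with tensorator
\[
1\otimes e_{c,v'}\otimes1:\ v\otimes c\otimes v'\otimes c'\longrightarrow v\otimes v'\otimes c\otimes c'.
\]
Since $e_{w,v}=u_{w,v}$ for $w\in\cV$, we have
\begin{equation}\label{eq:Tu}
T(u_{z,(v,1)})=e_{Tz,v}\qquad(z\in\cE,\ v\in\cV).
\end{equation}

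Through $T$, the category $\cC$ is a left $\cE$-module category, on which $\cC$ acts from the right by module functors.
Let $L\in\cE$ be the Q-system of internal endomorphisms of $1_\cC$, and let $N\subset N_1$ be the irreducible inclusion it defines, so that $N_1=L$ as an $N$-$N$-bimodule.
Morita theory \cite{Ost03,CHPJP22} identifies $\cC$ with a full subcategory of $N$-$N_1$-bimodules, and its module endofunctors with $N_1$-$N_1$-bimodules.
We obtain:
\begin{itemize}
\item an action $\alpha_1$ of $\cC$ on $N_1$, such that every $N$-$N_1$-bimodule map $\alpha_1(c)\to\alpha_1(c')$ comes from a unique morphism of $\cC$ (in particular, $\alpha_1$ is fully faithful);
\item a morphism of $\cE$-actions $j:z\to\alpha_1(Tz)$ extending the inclusion $N\subset N_1$, which identifies $z\boxtimes_NN_1$ with $\alpha_1(Tz)$.
\end{itemize}
As $\Hom(z,L)=\Hom(Tz,1)$, we have $L=\bigoplus_{v\in\Irr(\cV)}(\bar v,v)$.
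Equations \eqref{eq:u} and \eqref{eq:Tu}, with the naturality of $j$, give
\begin{equation}\label{eq:flip}
\alpha_1(e_{Tz,v})\big(j(\xi)\boxtimes j(y)\big)=j(y)\boxtimes j(\xi)\qquad\text{for }\xi\in z_\omega,\ y\in(v,1).
\end{equation}

\begin{lem}\label{lem:commute}
Every $x\in N'\cap N_1^\omega$ commutes with $j(y)$, for all $v\in\cV$ and $y\in(v,1)$.
\end{lem}
\begin{proof}
The multiplication map $L\boxtimes_NN_1\to N_1$ is $N$-$N_1$-linear.
So it equals $\alpha_1(\epsilon)$ for some $\epsilon:TL\to1$.
By naturality, $(1_v\otimes\epsilon)e_{TL,v}=\epsilon\otimes1_v$.
Apply $\alpha_1$ to both sides and evaluate on $j(x)\boxtimes j(y)$, where $x$ is viewed as an element of $L_\omega$.
By \eqref{eq:flip}, the result is $j(y)x=xj(y)$.
\end{proof}

For simple $v\neq1$, the simple bimodule $(\bar v,v)$ is not centrally trivial, since $\rho(v)$ is not (Lemma~\ref{lem:R}).
Proposition~\ref{prop:absorb} therefore gives a unitary $w\in N'\cap N_1^\omega$ with $w^*N_1w\subset N^\omega$.
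By Lemma~\ref{lem:commute}, this unitary satisfies the hypothesis of Lemma~\ref{lem:onesided} for the morphism $j:(v,1)\to\alpha_1(v)$ of $\cV$-actions.
Together with Corollary~\ref{cor:McDuff}, this shows that $\alpha_1|_\cV$ is isomorphic to the given action of $\cV$ on $M$.

We transport $\alpha_1$ along this isomorphism, and get a fully faithful action of $\cC$ on $M$ which extends the inclusion of $\cV$.
The remaining properties of a realization are preserved by isomorphisms, so we check them on $N_1$.

\medskip
\emph{Approximate innerness.}
By Lemma~\ref{lem:basis}(1), the bimodule $(1,c)$ has a central basis $(\xi_i)$ which commutes with $w^*N_1w\subset N^\omega$.
Then $(w\,j(\xi_i)\,w^*)$ is a basis of $\alpha_1(c)^\omega$ which commutes with $N_1$.
The same applies to $\bar c$.

\medskip
\emph{Condition \ref{R1}.}
For $x\in R_\omega^{\rho(\cV)}$, the element $1\otimes x$ commutes with $L=N_1$, so it lies in $(N_1)_\omega$.
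If $c$ is simple and $\alpha_1(c)$ is centrally trivial, it follows that the vectors of $\rho(c)$ commute with $R_\omega^{\rho(\cV)}$.
Then $c\in\cV$ by Lemma~\ref{lem:Galois}.

\medskip
\emph{Condition \ref{R2}.}
Let $\xi\in\alpha_1(c)_\omega$, and let $(\xi_i)$ be a central basis of $(1,c)$.
Then $\xi=\sum_ij(\xi_i)x_i$ with $x_i=\ip{j(\xi_i)}{\xi}\in N'\cap N_1^\omega$.
Lemma~\ref{lem:commute} and \eqref{eq:flip} give
\[
\alpha_1(e_{c,v})(\xi\boxtimes j(y))=j(y)\boxtimes\xi\qquad\text{for all }y\in(v,1).
\]
The vectors $j(y)$ generate $\alpha_1(v)$ as a right $N_1$-module, so $\alpha_1(e_{c,v})$ satisfies \eqref{eq:u}.
This completes the proof of existence.

\subsection{Uniqueness of realizations}

Let $\alpha$ and $\beta$ be realizations of $(\cC,e)$, and let $q\in M_n(M_\omega)$ be a nonzero projection.
We call a morphism $f:\beta\to\alpha^q$ \emph{standard} if
\[
f(b)=qb\qquad\text{for all }v\in\cV\text{ and }b\in v,
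\]
where $qb$ is the matrix $(q_{ij}b)$.
Taking $v=1$ shows that $\cA_f=qM_n(M_\omega)q$, which is of type $\rm II_1$.

\begin{lem}\label{lem:applies}
If $f$ is standard, then Proposition~\ref{prop:irreducible} applies to $\cF_f\subset\cA_f$.
\end{lem}
\begin{proof}
By central triviality, $\cA_f$ commutes with $f(b)$ whenever $b\in v\in\cV$.
So, in Corollary~\ref{cor:E}, the terms with $c\in\cV$ add up to $(D_\cV/D_\cC)\,x$.
The other terms involve vectors of $\bigoplus_{c\notin\cV}\beta(c)$, which has no nonzero centrally trivial summand by \ref{R1}.
\end{proof}

\begin{lem}\label{lem:unique}
Any two standard morphisms $f_1,f_2:\beta\to\alpha^\omega$ are conjugate by a unitary of $M_\omega$.
\end{lem}
\begin{proof}
The morphism $f=\operatorname{diag}(f_1,f_2)$ is standard, with $q=1\in M_2(M_\omega)$.
The two diagonal matrix units lie in $\cF_f$ and are equivalent in $\cA_f$.
So they are equivalent in $\cF_f$, which is the assertion.
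\end{proof}

To produce a standard morphism, we first build an exact intertwiner which has the wrong dimension.
This is the only step that uses \ref{R2}.

\begin{lem}\label{lem:intertwiner}
There is an intertwiner $(Y,\sigma)$ with $0\neq Y\in\Bai(M)$ such that $\sigma_v=u_{Y,v}^{-1}$ for all $v\in\cV$.
\end{lem}
\begin{proof}
Let $(K,\sigma)$ be the intertwiner of Lemma~\ref{lem:standard}(1); it is approximately inner.
For $v\in\cV$, put
\[
m_v=u_{K,v}\,\sigma_v\in\End(v\boxtimes K),\qquad t_v=(\ev_v\boxtimes1)(1\boxtimes m_v)(\ev_v^*\boxtimes1)\in\End(K).
\]
We claim that $t_v$ is an endomorphism of the intertwiner.
Naturality of $\sigma$ with respect to $e_{c,v}$ together with \ref{R2}, and naturality of $u_{-,v}$ with respect to $\sigma_c$, give respectively
\begin{align*}
(\sigma_v\boxtimes1)(1\boxtimes\sigma_c)(u_{\beta(c),v}\boxtimes1)&=(1\boxtimes u_{\alpha(c),v})(\sigma_c\boxtimes1)(1\boxtimes\sigma_v),\\
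(u_{K,v}\boxtimes1)(1\boxtimes u_{\alpha(c),v})(\sigma_c\boxtimes1)&=(1\boxtimes\sigma_c)(u_{\beta(c),v}\boxtimes1)(1\boxtimes u_{K,v}).
\end{align*}
Combining them, we obtain the following identity in $\End(v\boxtimes\beta(c)\boxtimes K)$:
\[
(1\boxtimes\sigma_c^*)(m_v\boxtimes1)(1\boxtimes\sigma_c)=(u_{\beta(c),v}\boxtimes1)(1\boxtimes m_v)(u_{\beta(c),v}^*\boxtimes1).
\]
Close up the $v$-strand on the left.
On the right hand side, the resulting loop can be pulled across $\beta(c)$, because $u_{\beta(c),-}$ is natural and monoidal.
We get $\sigma_c^*(t_v\boxtimes1)\sigma_c=1\boxtimes t_v$, as claimed.

Let $p=\sum_{v\in\Irr(\cV)}(d_v/D_\cV)\,t_v$.
By the claim, its range $Y$ is an intertwiner.
Apply Lemma~\ref{lem:standard}(2) to the category $\cV$, with $x=1$ and $\sigma_v'=u_{K,v}^{-1}$. This gives
\[
u_{K,v}^{-1}(1\boxtimes p)=(p\boxtimes1)\sigma_v=\sigma_v(1\boxtimes p),
\]
so $\sigma_v=u_{Y,v}^{-1}$ on $v\boxtimes Y$.
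Finally, $m_v$ maps $v\boxtimes K_1$ into $v\boxtimes K_v$ for simple $v$.
Hence the compression of $p$ to $K_1$ is $1/D_\cV$, and $Y\neq0$.
\end{proof}

\begin{lem}\label{lem:exists}
There is a standard morphism $\beta\to\alpha^\omega$.
\end{lem}
\begin{proof}
Take $(Y,\sigma)$ as in Lemma~\ref{lem:intertwiner}. Passing to a multiple, we may assume $\dim Y\ge1$.
Let $\xi_1,\dots,\xi_n$ be a central basis of $Y$, with Gram matrix $q$.
For $b\in\beta(c)$, put
\[
f(b)_{ij}=\ell(\xi_i)^*\sigma_c(b\boxtimes\xi_j),\qquad\text{so that}\qquad\sigma_c(b\boxtimes\xi_j)=\sum_i\xi_i\boxtimes f(b)_{ij}.
\]
Since $\sigma$ is unitary, natural and monoidal, $f$ is a morphism $\beta\to\alpha^q$.
For $b\in v\in\cV$ we have $\sigma_v(b\boxtimes\xi_j)=\xi_j\boxtimes b$ by \eqref{eq:u}, so $f$ is standard.

By Lemma~\ref{lem:applies}, some projection $p\in\cF_f$ has center-valued trace $1/\dim Y$ in $qM_n(M_\omega)q$.
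By Lemma~\ref{lem:basis}(2), it is equivalent in $M_n(M_\omega)$ to a diagonal matrix unit.
So there is a column $w\in(M_\omega)^n$ with $w^*w=1$ and $ww^*=p$.
Then $b\mapsto w^*f(b)w$ is a morphism $\beta\to\alpha^\omega$.
It is standard, because the entries of $w$ commute with the vectors of objects of $\cV$.
\end{proof}

It remains to pass from the ultrapower to $M$.
Call a morphism $\beta\to\alpha^\omega$ \emph{admissible} if it is unitarily conjugate to a standard one.
By Lemma~\ref{lem:unique}, any two admissible morphisms are unitarily conjugate.
A morphism $\beta\to\alpha$, viewed as taking values in $\alpha^\omega$, is admissible exactly when its restriction to $\cV$ is a pointwise limit of maps $\Ad u$ with $u\in M$.
Such morphisms are closed under composition.

\begin{lem}\label{lem:lift}
There is an admissible morphism $\beta\to\alpha$.
\end{lem}
\begin{proof}
We use the reindexing argument of \cite{Gab20}.
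Let $f:\beta\to\alpha^\omega$ be standard.
Choose a countable set of objects which contains $\Irr(\cC)$ and is closed under tensor products, and a countable spanning set of morphisms between them.
Choose a countable set $S$ of vectors which is $\|\cdot\|_2$-dense in the balls of the corresponding bimodules $\beta(c)$, and is closed under $\mathbb Q(i)$-linear combinations, $\boxtimes$, inner products and the chosen morphisms.

Represent each $f(s)$, for $s\in S$, by a bounded sequence $(f_m(s))_m$, with $f_m(s)=s$ when $s$ belongs to an object of $\cV$.
After passing to a subsequence, each of the countably many identities which say that $f$ is a morphism on $S$ holds in the limit $m\to\infty$.
Every subsequence of $(f_m)$ then defines a standard morphism $\beta\to\alpha^\omega$.

Let $G\subset S$ be finite and $\varepsilon>0$.
For all sufficiently large $m,m'$, there is a unitary $u\in M$ with $\|uf_{m'}(s)u^*-f_m(s)\|_2<\varepsilon$ for $s\in G$; otherwise two subsequences would contradict Lemma~\ref{lem:unique}.
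So we can choose $m_1<m_2<\cdots$ and unitaries $u_k$ such that
\[
\|u_kf_{m_{k+1}}(s)u_k^*-f_{m_k}(s)\|_2<2^{-k}
\]
for the first $k$ elements $s$ of $S$.
The maps $\Ad(u_1\cdots u_{k-1})\circ f_{m_k}$ converge on $S$, and their limit extends by continuity to an admissible morphism $\beta\to\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only uniqueness remains.
Take admissible morphisms $f:\beta\to\alpha$ and $g:\alpha\to\beta$.
By Lemma~\ref{lem:unique}, every admissible endomorphism of $\alpha$ or of $\beta$ is approximately unitarily equivalent to the identity.
We can therefore choose, alternately, unitary conjugates $f_k$ of $f$ and $g_k$ of $g$, and increasing finite sets of vectors $G_k$ of $\beta$ and $H_k$ of $\alpha$ with dense unions, such that $f_k(G_k)\subset H_k$, $g_k(H_k)\subset G_{k+1}$, and
\[
\|g_kf_k(s)-s\|_2<2^{-k}\quad(s\in G_k),\qquad\|f_{k+1}g_k(s)-s\|_2<2^{-k}\quad(s\in H_k).
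\]
As morphisms are isometric, $(f_k)$ and $(g_k)$ converge pointwise to mutually inverse morphisms.
These are admissible, so the underlying automorphism of $M$ is approximately inner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \S\ref{sec:invariant}, the map $X\mapsto\cP_X$ is invariant under conjugation by approximately inner invertible bimodules, and in particular by approximately inner automorphisms.

Given $\cP$, let $(\cC,x)$ be the corresponding pointed module fusion category over $\cV_\cP$.
Let $\alpha$ be a realization, and put $X=\alpha(x)$.
Since $x$ generates $\cC$, conditions \ref{R1} and \ref{R2} say that $\cV_X=\cV_\cP$ and that $\alpha$ is an equivalence $(\cC,x)\to(\cC_X,X)$.
So $\cP_X\cong\cP$.

If $\cP_X\cong\cP_{X'}$, then $\cV_X=\cV_{X'}$, and Theorem~\ref{thm:APA} gives an equivalence $(\cC_X,X)\to(\cC_{X'},X')$.
Replacing it by an isomorphic functor, we may assume that it is the identity on $\cV_X$.
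It is then a second realization of $\cC_X$.
By Theorem~\ref{thm:main}, an approximately inner automorphism carries $X$, with its self-duality, to $X'$.
\end{proof}

Through the correspondence between subfactors and Q-systems, Theorem~\ref{thm:main} also has the following immediate consequence.
The case of trivial $\cV$ is the finite depth case of Popa's theorem.

\begin{cor}
Consider the irreducible finite depth inclusions $M\subset P$ for which $L^2P$ is an approximately inner $M$-$M$-bimodule.
Up to isomorphisms which restrict to approximately inner automorphisms of $M$, they correspond bijectively to equivalence classes of triples $(\cV,\cC,Q)$.
Here $\cV\subset\tchi(M)$ is a fusion subcategory, $\cC$ is a connected module fusion category over $\cV$, and $Q$ is a connected Q-system which generates $\cC$.
\end{cor}

\section{Commutant categories}\label{sec:commutants}

Let $M$ be any $\rm II_1$ factor, and let $\cD$ be a bi-involutive tensor category with a representation in $\Bim(M)$ \cite[\S2.2]{HPT23b}.
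The objects of $\cD$ need not be dualizable, and we regard them as separable Hilbert spaces.
We assume that $\cD$ is \emph{countably generated}: there are objects $d_1,d_2,\dots$ such that every object is a summand of a countable direct sum of the $d_k$.
The commutant $\cD'$ consists of the bimodules $X$ equipped with a unitary half-braiding $e_d:X\boxtimes d\to d\boxtimes X$.

\begin{defn}
For $X\in\cD'$ with dualizable underlying bimodule, put
\[
X_\omega^\cD:=\{\xi\in X_\omega: e_d(\xi\boxtimes\eta)=\eta\boxtimes\xi\text{ for all }d\in\cD,\ \eta\in d\}.
\]
We call $X$ \emph{approximately inner} if $X^\cD_\omega$ contains a basis and a left basis of $X^\omega$.
We call $X$ \emph{centrally trivial} if its vectors commute with the algebra $M_\omega^\cD$.
The objects with both properties form $\tchi(\cD')$.
We say that $\cD'$ is \emph{McDuff} if $M_\omega^\cD$ is noncommutative.
\end{defn}

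The approximately inner part of $\cD'$ can always be modelled on a single factor.

\begin{prop}\label{prop:model}
There are a $\rm II_1$ factor $\hat M\supset M$ and a unitary tensor equivalence $X\mapsto\hat X=X\boxtimes_M\hat M$ from the approximately inner objects of $\cD'$ to $\Bai(\hat M)$, such that $\hat X_\omega=X_\omega^\cD$.
\end{prop}
\begin{proof}
Let $H=L^2M\oplus L^2M\oplus\bigoplus_k(d_k\oplus\overline{d_k})$, with its evident real structure.
Let $\hat M$ be the associated $M$-valued semicircular algebra \cite{Shl99,KV19}.
It is tracial, and $L^2\hat M$ is the Fock space $F=\bigoplus_{n\ge0}H^{\boxtimes n}$.
It is generated by $M$ and the bounded vectors of $H$, which we regard as elements of $\hat M\subset F$.

The two copies of $L^2M$ generate a free group factor $L\mathbb F_2$, and $\hat M$ is an amalgamated free product over $M$ with $M\otimes L\mathbb F_2$ as one factor.
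So the conjugation representation of $\mathbb F_2$ on $F\ominus L^2M$ is a sum of copies of $\ell^2(\mathbb F_2\setminus\{1\})$ and of the regular representation.
Let $\Delta=\sum_{i=1}^2(2-\Ad g_i-\Ad g_i^{-1})$, where $g_1,g_2$ are the generators.
It follows that $\Delta$ has kernel $L^2M$ on $F$, and that $\Delta^2\ge\kappa\Delta$ for some $\kappa>0$.
In particular $\hat M$ is a factor, and $\hat M_\omega=\hat M'\cap M^\omega=M_\omega^\cD$.

\medskip
\emph{From $\cD'$ to $\hat M$.}
Let $X\in\cD'$ be approximately inner.
We first check that $x=\ip{\xi}{\xi'}$ lies in $M_\omega^\cD$ for $\xi,\xi'\in X_\omega^\cD$.
For a bounded vector $\eta\in d$, unitarity of $e_d$ on the vectors $\xi\boxtimes\eta x$ and $\xi'\boxtimes\eta$ gives $\langle\eta x,x\eta\rangle=\|\eta x\|^2$.
As $x\in M_\omega$, both $x\eta$ and $\eta x$ have Hilbert space norm $\|x\|_2\|\eta\|_2$.
Hence $x\eta=\eta x$.

Let $(\xi_i)$ be a basis of $X^\omega$ inside $X_\omega^\cD$, let $x_1,\dots,x_n$ be a basis of $X$, and let $u$ be the matrix $(\ip{x_l}{\xi_i})$ over $M^\omega$.
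The entries of $u^*u$ commute with $\hat M$, so $\Theta(a)=uau^*$ defines a $*$-homomorphism $\hat M\to M_n(\hat M^\omega)$.
For $a\in M$, the matrix $\Theta(a)$ represents the left action on $X$.
For $\eta\in H$, it represents the inverse half-braiding:
\[
e_H^{-1}(\eta\boxtimes x_m)=\sum_i\xi_i\boxtimes\eta\ip{\xi_i}{x_m}=\sum_lx_l\boxtimes\Theta(\eta)_{lm}.
\]
Therefore $\Theta$ takes values in $M_n(\hat M)$, and it makes $\hat X=X\boxtimes_M\hat M$ into an $\hat M$-$\hat M$-bimodule with central basis $(\xi_i)$.
It follows that $\hat X_\omega=\sum_i\xi_i\hat M_\omega=X_\omega^\cD$.
The map $F\boxtimes X\to X\boxtimes F$ given by the left action is the unitary $e_F^{-1}$, so left bases of $X$ are left bases of $\hat X$.
Thus $\hat X\in\Bai(\hat M)$.

\medskip
\emph{From $\hat M$ to $\cD'$.}
Let $Y\in\Bai(\hat M)$, and let $X\subset Y$ be the set of vectors which commute with $\mathbb F_2$.
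This is an $M$-$M$-bimodule whose inner products lie in $M$.
A central basis embeds $Y$ in a multiple of $L^2(\hat M^\omega)$ as an $\hat M$-$\hat M$-bimodule, so $\Delta^2\ge\kappa\Delta$ holds on $Y$ as well.
Hence $Y_\omega\subset X^\omega$.

Since $Y_\omega$ contains a basis and a left basis, multiplication identifies both $X\boxtimes F$ and $F\boxtimes X$ with the completion of $Y$.
So $X$ is dualizable, and we get a unitary $e:X\boxtimes F\to F\boxtimes X$ with
\[
e(\xi\boxtimes\eta)=\eta\boxtimes\xi\qquad(\xi\in Y_\omega,\ \eta\in F).
\]
This formula determines $e$, because $Y_\omega$ contains a left basis of $X^\omega$.
It shows that $e$ is natural with respect to all bimodule endomorphisms of $F$.
Every $d\in\cD$ embeds in a multiple of $F$, so $e$ restricts to unitaries $e_d$, and the same formula shows that they are natural and monoidal.
Thus $X$ is an approximately inner object of $\cD'$.

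The two constructions are functorial and compatible with tensor products.
They are mutually inverse, since the left action of $\hat M$ and the half-braiding are both determined by the same central bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:model} we have $\hat M_\omega=M_\omega^\cD$, so $\hat M$ is McDuff.
Moreover, $X$ is centrally trivial if and only if $\hat X$ is.
Hence $\tchi(\cD')\cong\tchi(\hat M)$, with braiding again given by \eqref{eq:u}.
Now apply Theorem~\ref{thm:A} to $\hat M$.
\end{proof}

\begin{ex}\label{ex:HPT}
Let $\cD=\cC$ be a fusion subcategory of $\Bim(R)$.
By Lemma~\ref{lem:R}, its inclusion is a realization over the trivial category $\cV$.
By Lemma~\ref{lem:applies}, the algebra $R_\omega^\cC$ is of type $\rm II_1$, so $\cC'$ is McDuff.

Let $X\in\cC'$ be dualizable.
With $\sigma=e^{-1}$ it is an intertwiner, and a central basis $\xi$ with Gram matrix $q$ gives a standard morphism $f$ as in Lemma~\ref{lem:exists}.
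Let $q'$ be a projection over $R_\omega^\cC$ which is equivalent to $q$ over $R_\omega$, and put $f'(b)=q'b$.
Applying Proposition~\ref{prop:irreducible}(1) to $f\oplus f'$, we find a matrix $w$ over $R_\omega$ with $ww^*=q$ and $f(b)w=wb$.
Then $\xi w$ is a basis contained in $X_\omega^\cC$.
The same holds for $\overline X$, so $X$ is approximately inner.

By Lemma~\ref{lem:Galois}, the object $X$ is centrally trivial exactly when its underlying bimodule lies in $\cC$.
For such an object $v$, the unitary $u_{X,v}$ is the half-braiding of $X$.
Therefore $\tchi(\cC')=Z(\cC)^{\rm rev}$, and Theorem~\ref{thm:B} becomes the classification of \cite{HPT23b} over $R$.
\end{ex}

\end{document}
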